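\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\CC}{\mathcal C}
\newcommand{\lip}{\mathrm{Lip}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{Short proofs of the flattening theorems for flowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $p$-flower for an expanding circle map is a union of $p$ disjoint
closed intervals, obtained by selecting one pre-image of each point in
a piecewise continuous way. For orientation-preserving Lipschitz
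expanding maps, Harriss \& Jenkinson proved that the Lipschitz
functions which are Lipschitz cohomologous to a constant on a given
$p$-flower form a subspace of codimension $p$, cut out by explicit
integrals. They also proved that a Lipschitz function with a Sturmian
maximizing measure lies in this subspace for some $1$-flower carrying
the measure.

We give short self-contained proofs of both theorems. The first
follows from a change of unknown, and the second from the contraction
principle and the intermediate value theorem. The second argument
extends to flowers with several petals, answering a question of
Harriss \& Jenkinson.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

This article deals with the problem of making a function constant on a
prescribed set by adding a coboundary, a problem which comes from
ergodic optimization (see e.g.~\cite{survey}). If $T$ is a continuous
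map of a compact metric space to itself, and $f$ is a continuous real
function, write $\alpha(f)$ for the largest integral of $f$ with
respect to a $T$-invariant Borel probability measure, and call the
measures attaining it \emph{maximizing}. None of these integrals
changes when $f$ is replaced by $\tilde f=f+\varphi-\varphi\circ T$,
with $\varphi$ continuous. So if $\tilde f$ is constant on a closed
set $F$, and no larger elsewhere, then all invariant measures
carried\footnote{A measure is \emph{carried} by a set if its support
lies in that set. Invariant measures are always probability measures.}
by $F$ are maximizing.

For the doubling map of the circle, Bousch \cite{bousch} showed that
this can be arranged, with $F$ a closed semi-circle, whenever $f$ is a
trigonometric polynomial of degree one (see Gao \cite{gao} for a
simplification and extension). He also introduced the
\emph{pre-Sturmian} condition, which asks only that $\tilde f$ be
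constant on the semi-circle, and expressed it as the vanishing of one
integral. Semi-circles are the simplest of Br\'emont's \emph{flowers}
\cite{bremont1,bremont2}, finite unions of closed intervals which
contain exactly one pre-image of all but finitely many points. A
flower with $p$ components is a \emph{$p$-flower}, and an invariant
measure carried by a $1$-flower is called \emph{Sturmian}. Recent work
on flowers and their role in optimization can be found in Brown
\cite{brown}.

Harriss \& Jenkinson \cite{hj} say that $f$ can be \emph{Lipschitz
flattened} on a flower $F$ if $\tilde f$ is constant on $F$ for some
Lipschitz $\varphi$. They proved two main results about this notion,
for orientation-preserving Lipschitz expanding circle maps. Our purpose
is to give simpler proofs of both, under the original hypotheses.

The first result is that the Lipschitz functions which can be flattened
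on a $p$-flower are those satisfying $p$ explicit linear constraints,
and that these constraints are independent (Theorems \ref{criterion}
and \ref{codimension} below). Most of the work in \cite{hj} goes into
the independence. The densities defining the constraints are evaluated
on the gaps of the flower and on the image of one gap, and the
resulting linear system is solved using a signed decomposition of the
flower and the connectedness of an auxiliary graph. We instead take
$u=f+\varphi$ as the unknown. The only condition on $u$ is that its
values agree on each of $p$ disjoint pairs of points, which visibly has
codimension $p$. The derivatives of $u$ and $f$ are related by an
invertible operator, so the condition on $f$ has codimension $p$ too.

The second result is that if $f$ has a Sturmian maximizing measure then
$f$ can be flattened on a $1$-flower carrying that measure (Theorem
\ref{sturmian}). The proof in \cite{hj} combines the integral
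criterion, the $L^1$ continuity of escape time functions with respect
to the flower, the structure theory of Sturmian measures
(cf.~\cite{bullettsentenac}), and an analysis of the iterated images of
the flower under its pre-image selector. Our proof uses none of these.
It obtains $\varphi$ from fixed points of contractions, acting on a set
of functions for which the signs needed in the intermediate value
theorem hold automatically.

Definitions are collected in Section \ref{flowers}. The two results are
proved, independently of each other, in Sections \ref{flattening} and
\ref{oneflowers}. Apart from the calculus of Lipschitz functions of one
variable, we assume only the contraction principle, the
Arzel\`a--Ascoli theorem and the intermediate value theorem. Section
\ref{pflowers} is a supplement, in which the second argument is used to
answer the flattening question posed in
\cite[Question~4.11]{hj}.\footnote{Results in \cite{hj} are numbered as
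in the arXiv version.}

\section{Flowers and their selectors}
\label{flowers}

Let $d$ be the usual distance on $\T=\R/\Z$. A real number will often
stand for its class in $\T$, so that functions on $\T$ are also
$1$-periodic functions on $\R$, with the same Lipschitz constants.
Integrals with no measure indicated are Lebesgue integrals, and
$\chi(B)$ is the characteristic function of $B$. We write $\lip$ for
the space of Lipschitz functions $\T\to\R$. Differentiation maps $\lip$
onto the hyperplane $L^\infty_0=\{g\in L^\infty(\T):\int g=0\}$, and
its kernel consists of the constants.

Throughout, $T:\T\to\T$ is Lipschitz, orientation-preserving, and
\emph{expanding}: there is $K>1$ such that $d(Tx,Ty)\ge Kd(x,y)$
whenever $d(x,y)$ is small enough. Let $k\ge2$ be its degree. A lift of
$T$ is an increasing homeomorphism of $\R$. We fix one, and call its
inverse $\sigma$, so that
\[
|\sigma(s)-\sigma(t)|\le K^{-1}|s-t|\,,\qquad
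\sigma(s+k)=\sigma(s)+1\,.
\]
The pre-images of $s$ under $T^n$ are the points $\sigma^n(s+m)$,
$m\in\Z$.

\begin{defn}
A map $\tau:\T\to\T$ with $T\circ\tau=\id$ is a \emph{pre-image
selector} if it is continuous except at finitely many points, at each
of which it has two distinct one-sided limits and equals one of them.
If there are $p$ such points then $F=\overline{\tau(\T)}$ is a
\emph{$p$-flower}, and its connected components are its \emph{petals}.
\end{defn}

On each interval of continuity, $\tau$ has the form
$s\mapsto\sigma(s+m)$ with $m\in\Z$. As $0<\sigma(s+1)-\sigma(s)<1$, it
follows that $p\ge1$, and that the $1$-flowers are exactly the sets
\begin{equation}
\label{Ft}
F_t=\sigma([t,t+1])\subset\T\,,\qquad t\in\R\,.
\end{equation}

\begin{notation}
\label{endpoints}
List the discontinuities of $\tau$ in cyclic order as $x_1,\ldots,x_p$,
starting from any one of them and reading indices modulo $p$. Put
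\[
y_j^+=\lim_{z\searrow x_j}\tau(z)\,,\qquad
y_j^-=\lim_{z\nearrow x_j}\tau(z)\,.
\]
These $2p$ points are distinct, because $T(y_j^\pm)=x_j$ and
$y_j^+\neq y_j^-$. The intervals $[y_j^+,y_{j+1}^-]$ have union $F$,
and $T$ maps their interiors onto the different components of
$\T\setminus\{x_1,\ldots,x_p\}$. So they are pairwise disjoint, and are
the petals of $F$.

Cut the circle at $y_1^+$, identifying it with the real interval
$[y_1^+,y_1^++1)$. No petal is split by this cut. Let $I_j$ be the
closed subinterval whose endpoints, in one order or the other, are
$y_j^+$ and $y_j^-$.
\end{notation}

\begin{lemma}
\label{operator}
The formula $Lg=(g\circ\tau)\,\tau'$ defines a linear operator on
$L^\infty$ of norm at most $K^{-1}$. In particular $\id-L$ is
invertible, with inverse $\sum_{n\ge0}L^n$. For $u\in\lip$,
$g\in L^\infty$, $n\ge0$ and every Borel set $B\subset\T$,
\begin{equation}
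\label{calculus}
(u\circ\tau^n)'=L^nu'\,,\qquad \int_B L^ng=\int_{\tau^nB}g\,.
\end{equation}
\end{lemma}

\begin{proof}
On each interval of continuity $\tau$ is increasing, satisfies
$\tau'\le K^{-1}$ almost everywhere, and has the Lipschitz inverse $T$.
Hence $g\circ\tau$ is well defined almost everywhere, the norm bound
holds, and the chain rule and the change of variable formula apply on
each such interval. Since $\tau$ is injective, this gives
(\ref{calculus}) for $n=1$, even for piecewise Lipschitz $u$. The
general case follows by induction.
\end{proof}

\section{Lipschitz flattening}
\label{flattening}

\begin{defn}
A function $f\in\lip$ can be \emph{Lipschitz flattened} on a flower $F$
if $f+\varphi-\varphi\circ T$ is constant on $F$ for some
$\varphi\in\lip$. These functions form a vector subspace $\lip_F$ of
$\lip$, which contains the constants.
\end{defn}

We can now state the two results of \cite{hj} precisely. The first
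combines Theorems \ref{criterion} and \ref{codimension}, and the second
is Theorem \ref{sturmian}.

\begin{mainthm}
If $F$ is a $p$-flower then $\lip_F$ has codimension $p$ in $\lip$. Its
members are the $f\in\lip$ such that $f'$ integrates to zero against
each of the $p$ absolutely continuous measures with densities
\begin{equation}
\label{densities}
e_j=\sum_{n=0}^\infty\chi(\tau^nI_j)\,,\qquad 1\le j\le p\,.
\end{equation}
\end{mainthm}

\begin{mainthm}
Each Sturmian maximizing measure of a function $f\in\lip$ is carried by
a $1$-flower $F$ for which $f\in\lip_F$.
\end{mainthm}

For the rest of this section, fix a $p$-flower $F$ with selector
$\tau$, and define
\[
U=\{u\in\lip: u(y_j^+)=u(y_j^-)\text{ for }1\le j\le p\}\,.
\]
For $u\in\lip$, the function $u\circ\tau$ is piecewise Lipschitz. Its
one-sided limits at $x_j$ are $u(y_j^\pm)$, and its value there is one
of these. Therefore
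\begin{equation}
\label{Uchar}
u\circ\tau\in\lip\quad\Longleftrightarrow\quad u\in U\,.
\end{equation}

\begin{lemma}
\label{substitution}
A function $f\in\lip$ lies in $\lip_F$ if and only if $f'=(\id-L)u'$
for some $u\in U$.
\end{lemma}

\begin{proof}
Let $\varphi\in\lip$ and $c\in\R$. Since $\tau(\T)$ is dense in $F$,
the function $f+\varphi-\varphi\circ T$ equals $c$ on $F$ if and only
if $(f+\varphi)\circ\tau-\varphi=c$ on $\T$. In terms of $u=f+\varphi$,
this equation reads
\[
f=u-u\circ\tau+c\,.
\]
If it holds then $u\in U$ by (\ref{Uchar}), and $f'=(\id-L)u'$.
Conversely, if $u\in U$ and $f'=(\id-L)u'$, then $f-u+u\circ\tau$ is
Lipschitz on $\T$ and has zero derivative, so is a constant $c$.
\end{proof}

\begin{theorem}[{\cite[Thm.~3.6]{hj}}]
\label{criterion}
For $f\in\lip$, the following conditions are equivalent:
\begin{itemize}
\item[(a)] $f\in\lip_F$,
\item[(b)] $\int_{I_j}\sum_{n=0}^\infty(f\circ\tau^n)'=0$ for
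$1\le j\le p$,
\item[(c)] $\int e_jf'=0$ for $1\le j\le p$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $g=(\id-L)^{-1}f'=\sum_{n\ge0}(f\circ\tau^n)'$. By Lemma
\ref{substitution}, (a) says that $g=u'$ for some $u\in U$.

(a) $\Rightarrow$ (b): We have
$\int_{I_j}g=\pm\bigl(u(y_j^-)-u(y_j^+)\bigr)=0$.

(b) $\Rightarrow$ (a): Define $u(z)=\int_{y_1^+}^zg$ on the real
interval $[y_1^+,y_1^++1]$. By (b), $u(y_j^+)=u(y_j^-)$ for all $j$.
Since $g=f'+Lg$ and $\int f'=0$, (\ref{calculus}) gives
\[
\int_\T g=\int_\T Lg=\int_Fg
=\sum_{j=1}^p\bigl(u(y_{j+1}^-)-u(y_j^+)\bigr)=0\,.
\]
So $u$ defines a Lipschitz function on $\T$, which belongs to $U$.

(b) $\Leftrightarrow$ (c): By Lemma \ref{operator}, $\tau^nI_j$ has
Lebesgue measure at most $K^{-n}$. Hence $e_j\in L^1$, and
$\int_{I_j}g=\sum_{n\ge0}\int_{\tau^nI_j}f'=\int e_jf'$.
\end{proof}

\begin{theorem}[{\cite[Thm.~3.8]{hj}}]
\label{codimension}
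The codimension of $\lip_F$ in $\lip$ is $p$.
\end{theorem}

\begin{proof}
For a subspace $V\subset\lip$ containing the constants, write
$V'=\{v':v\in V\}$. Differentiation identifies $\lip/V$ with
$L^\infty_0/V'$, so
\[
\dim(L^\infty/V')=1+\dim(\lip/V)\,.
\]
For $u\in U$, the function $u-u\circ\tau$ is Lipschitz and has
derivative $(\id-L)u'$. Lemma \ref{substitution} therefore gives
$(\lip_F)'=(\id-L)U'$. As $\id-L$ is a linear bijection of $L^\infty$,
it preserves codimension, so $\dim(\lip/\lip_F)=\dim(\lip/U)$. The
latter is $p$, because a Lipschitz function can take arbitrary values
at the $2p$ distinct points $y_j^\pm$.
\end{proof}

\begin{remark}
Theorem \ref{criterion} goes back to \cite[p.~503]{bousch} in the case
of semi-circles. The series for $g$, the equalities
$(f+\varphi)(y_j^+)=(f+\varphi)(y_j^-)$, and the passage from (b) to
(c) all occur in the proof in \cite{hj}. What is added here is the
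observation that these equalities are the \emph{only} restriction on
$f+\varphi$. This is why Theorem \ref{codimension} needs no information
about the densities $e_j$, or about the way the intervals $I_j$
overlap.
\end{remark}

\section{Flattening on 1-flowers}
\label{oneflowers}

We begin with a standard normalisation, often called the Ma\~n\'e lemma
(see e.g.~\cite{bousch,bouschwalters,clt,conzeguivarch}). For
completeness we include a proof, using the usual supremum of Birkhoff
sums.

\begin{lemma}
\label{mane}
For each $f\in\lip$ there is $\psi\in\lip$ with
$f+\psi-\psi\circ T\le\alpha(f)$.
\end{lemma}

\begin{proof}
We may assume that $\alpha(f)=0$. Let $\ell$ be a Lipschitz constant
for $f$, and $M=\ell/(K-1)$. The functions
$g_n=\sum_{i=1}^nf\circ\sigma^i$, with $g_0=0$, are $M$-Lipschitz on
$\R$. For $n\ge1$, the continuous function $s-\sigma^n(s)$ increases by
at least $1$ across any closed interval of length $K/(K-1)$, so takes
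an integer value there. At such a point $g_n$ is the sum of $f$ along a
periodic orbit, hence is at most $0$. Thus $g_n\le MK/(K-1)$
everywhere, and
\[
\psi(x)=\sup_{n\ge0,\ m\in\Z}g_n(x+m)
=\sup\Bigl\{\,\sum_{i=0}^{n-1}f(T^iy): n\ge0,\ T^ny=x\Bigr\}
\]
is a finite $M$-Lipschitz function on $\T$. If $T^ny=x$ then
$T^{n+1}y=Tx$, so $\psi(Tx)\ge\psi(x)+f(x)$.
\end{proof}

To flatten $f$ we would like a fixed point of
$\varphi\mapsto(f+\varphi)\circ\tau$, but this map creates a jump. We
shall remove the jump by passing to a Lipschitz majorant, and then
choose the flower so that there was no jump to remove.

\begin{theorem}[{\cite[Thm.~4.9]{hj}}]
\label{sturmian}
Suppose that $f\in\lip$ has a maximizing measure $S$ which is carried
by a $1$-flower. Then $f\in\lip_F$ for some $1$-flower $F$ carrying
$S$.
\end{theorem}

\begin{proof}
Replacing $f$ by $f+\psi-\psi\circ T-\alpha(f)$, with $\psi$ as in
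Lemma \ref{mane}, we may assume that $f\le0$ and $\int f\,dS=0$. Then
$f$ vanishes on $\Lambda=\supp(S)$, and $T\Lambda=\Lambda$ by
invariance of $S$. Let $\ell$ be a Lipschitz constant for this $f$, let
$M=\ell/(K-1)$, and define
\[
\CC=\{\varphi\in\lip:\ \varphi\text{ is $M$-Lipschitz},\ \varphi\le0,\
\varphi|_\Lambda=0\}\,.
\]
This set is convex, contains $0$, and is compact in the uniform norm
$\|\cdot\|$. For $\varphi\in\CC$ the function $(f+\varphi)\circ\sigma$
is $M$-Lipschitz, since $(\ell+M)/K=M$.

In the notation of (\ref{Ft}), choose $t_0$ with
$\Lambda\subset F_{t_0}$, and let $a$ and $b$ be the least and greatest
$s\in[t_0,t_0+1]$ with $\sigma(s)\in\Lambda$. Then $\Lambda\subset F_t$
for all $t$ in the interval $J=[b-1,a]$, which may be a single point.
Define the jump
\[
\Delta(t,\varphi)=(f+\varphi)(\sigma(t+1))-(f+\varphi)(\sigma(t))\,.
\]
As $f+\varphi$ is non-positive and vanishes at $\sigma(a)$ and
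$\sigma(b)$,
\begin{equation}
\label{signs}
\Delta(b-1,\varphi)\ge0\ge\Delta(a,\varphi)\qquad
\text{for all }\varphi\in\CC\,.
\end{equation}

For $t\in J$ and $\varphi\in\CC$, put
\begin{equation}
\label{majorant}
R_t\varphi(x)=\max_{y\in F_t}\,
\bigl[(f+\varphi)(y)-M\,d(x,Ty)\bigr]\,.
\end{equation}
We need three properties of these operators.
\begin{itemize}
\item[(i)] $R_t\varphi\in\CC$. Indeed $R_t\varphi$ is $M$-Lipschitz and
non-positive, and each $x\in\Lambda$ has a pre-image
$y\in\Lambda\subset F_t$, at which the bracket vanishes.
\item[(ii)] $\|R_t\varphi-R_{\bar t}\bar\varphi\|\le
\|\varphi-\bar\varphi\|+2M|t-\bar t|$. To see this, write
$y=\sigma(t+r)$ and $Ty=t+r$, where $0\le r\le1$, and compare the
brackets for each $r$.
\item[(iii)] If $\Delta(t,\varphi)=0$ then
$(R_t\varphi)\circ T=f+\varphi$ on $F_t$. In this case the restriction
of $(f+\varphi)\circ\sigma$ to $[t,t+1]$ defines an $M$-Lipschitz
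function $h$ on $\T$, with $h\circ T=f+\varphi$ on $F_t$. So
$R_t\varphi(x)=\max_{z\in\T}[h(z)-Md(x,z)]=h(x)$.
\end{itemize}

Let $0<\lambda<1$. By (i) and (ii), $\lambda R_t$ is a contraction of
$\CC$, and its fixed point $\varphi_t$ satisfies
$(1-\lambda)\|\varphi_t-\varphi_{\bar t}\|\le2M|t-\bar t|$. So
$t\mapsto\Delta(t,\varphi_t)$ is continuous, and by (\ref{signs}) it
has a zero in $J$. By (iii), this yields a pair
$(t,\varphi)\in J\times\CC$ with $\varphi\circ T=\lambda(f+\varphi)$ on
$F_t$, that is,
\[
\varphi(t+r)=\lambda\,(f+\varphi)(\sigma(t+r))\qquad
\text{for }0\le r\le1\,.
\]
Now let $\lambda\to1$. By compactness these pairs have a limit point
$(t,\varphi)\in J\times\CC$, which satisfies the same identity with
$\lambda=1$. Thus $f+\varphi-\varphi\circ T=0$ on the $1$-flower
$F_t\supset\Lambda$.
\end{proof}

\begin{remark}
The idea of normalising $f$, and then applying the intermediate value
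theorem between the two extreme $1$-flowers containing $\Lambda$, is
taken from \cite{hj}, where the function considered is the integral in
Theorem \ref{criterion}(c). The operator (\ref{majorant}) combines
Bousch's operator $\varphi\mapsto\max_{Ty=x}(f+\varphi)(y)$ from
\cite{bousch} with McShane's extension formula \cite{mcshane}.
Inserting a factor $\lambda$ and letting it tend to $1$ is a familiar
way of finding fixed points of such operators
(cf.~\cite{bouschwalters}).
\end{remark}

\section{Flattening on $p$-flowers}
\label{pflowers}

The proofs of the two main results are now complete. Harriss \&
Jenkinson asked in \cite[Question~4.11]{hj} whether Theorem
\ref{sturmian} has an analogue for a unique maximizing measure which is
the only invariant measure on some flower, and expected that a higher
dimensional intermediate value theorem would be needed. The preceding
proof adapts directly, using the Poincar\'e--Miranda theorem (see
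e.g.~\cite{vrahatis}):

\smallskip
\noindent\emph{Let $Q=\prod_{j=1}^p[c_j,d_j]$, where $c_j\le d_j$. If
$\Phi:Q\to\R^p$ is continuous, with $\Phi_j(t)\ge0$ whenever $t_j=c_j$
and $\Phi_j(t)\le0$ whenever $t_j=d_j$, then $\Phi$ has a
zero.}\footnote{Apply Brouwer's theorem to the map sending $t$ to the
point of $Q$ nearest to $t+\Phi(t)$. This also covers degenerate boxes.}

\begin{theorem}
\label{general}
Suppose that $f\in\lip$ has a maximizing measure $\mu$ which is carried
by a $p$-flower. Then there is a flower $G$, with at most $p$ petals,
such that $f\in\lip_G$ and every invariant measure carried by $G$ is
maximizing. If $\mu$ is the only maximizing measure, then $G$ carries
$\mu$ and no other invariant measure.
\end{theorem}

\begin{proof}
Let $\Lambda=\supp(\mu)$, and normalise $f$ and define $M$ and $\CC$ as
in the proof of Theorem \ref{sturmian}. We may assume that $p$ is the
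least number of petals of a flower containing $\Lambda$. Let $\tau$ be
a selector for such a flower, and lift its discontinuities to an
increasing real sequence $(s_j)_{j\in\Z}$ with $s_{j+p}=s_j+1$. On
$(s_j,s_{j+1})$ we have $\tau=\sigma_j$, where
$\sigma_j(s)=\sigma(s+m_j)$, and the integers $m_j$ may be chosen so
that $\sigma_{j+p}(s+1)=\sigma_j(s)$.

Every petal $\sigma_j([s_j,s_{j+1}])$ meets $\Lambda$. This is clear if
$p=1$. If $p>1$ and this petal missed $\Lambda$, then using
$\sigma_{j-1}$ in place of $\sigma_j$ would give a flower with fewer
petals containing $\Lambda$. So we may let $a_j$ and $b_j$ be the least
and greatest $s\in[s_j,s_{j+1}]$ with $\sigma_j(s)\in\Lambda$. For $t$
in the box $Q=\prod_{j=1}^p[b_{j-1},a_j]$, put $t_{p+1}=t_1+1$, and
define
\[
F_t=\bigcup_{j=1}^p\sigma_j([t_j,t_{j+1}])\,,\qquad
\Delta_j(t,\varphi)=(f+\varphi)(\sigma_{j-1}(t_j))
-(f+\varphi)(\sigma_j(t_j))\,.
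\]
Then $\Lambda\subset F_t$, since $t_j\le a_j\le b_j\le t_{j+1}$. For
every $\varphi\in\CC$ we have $\Delta_j(t,\varphi)\ge0$ if
$t_j=b_{j-1}$, and $\Delta_j(t,\varphi)\le0$ if $t_j=a_j$.

Define $R_t$ by (\ref{majorant}). Property (i) holds as before.
Property (ii) holds, with $|t-\bar t|=\max_j|t_j-\bar t_j|$, on writing
the points of $F_t$ as
\begin{equation}
\label{parametrisation}
y=\sigma_j\bigl((1-r)t_j+rt_{j+1}\bigr)\,,\qquad
1\le j\le p\,,\quad 0\le r\le1\,.
\end{equation}
The conclusion of (iii) holds when all the $\Delta_j(t,\varphi)$
vanish, because the functions $(f+\varphi)\circ\sigma_j$ on
$[t_j,t_{j+1}]$ then join up to form an $M$-Lipschitz function $h$ on
$\T$. For $0<\lambda<1$, let $\varphi_t$ be the fixed point of
$\lambda R_t$, and apply the Poincar\'e--Miranda theorem to
$\Phi_j(t)=\Delta_j(t,\varphi_t)$. This gives
$(t,\varphi)\in Q\times\CC$ with $\varphi\circ T=\lambda(f+\varphi)$ on
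$F_t$. Letting $\lambda\to1$, and using compactness and
(\ref{parametrisation}), we obtain $(t,\varphi)\in Q\times\CC$ with
$f+\varphi-\varphi\circ T=0$ on $F_t$.

Some of the intervals $[t_j,t_{j+1})$ may be empty. In any case the map
$\tau_*$ equal to $\sigma_j$ on $[t_j,t_{j+1})$ is a pre-image selector
with at most $p$ discontinuities, and its flower $G$ lies in $F_t$.
Hence $f\in\lip_G$, and every invariant measure $\nu$ carried by $G$
satisfies $\int f\,d\nu=0=\alpha(f)$. At least one such $\nu$ exists:
each $\bigcap_{n=0}^NT^{-n}G$ contains $\tau_*^{N+1}(\T)$, so
$\bigcap_{n\ge0}T^{-n}G$ is a non-empty compact set which $T$ maps into
itself. If the maximizing measure is unique, it follows that $\nu=\mu$.
\end{proof}

\end{document}
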